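\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\pd}{\partial}
\newcommand{\lap}{\triangle_{\rm Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Intersecting brane systems in which every brane is dynamical\\
-- Solutions on a flat torus and their applications --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact solutions of ten- and eleven-dimensional supergravity in which all the branes of an intersecting system are time dependent. The internal space is a compact flat torus, and no potential or cosmological constant is added. Maeda, Ohta and Uzawa found that only one harmonic function can depend on time. We show that this is the diagonal case of a weaker condition: the harmonic functions form a matrix whose time derivative has rank one. For four intersecting D3-branes we obtain a family with ten harmonic functions, in which the four branes have arbitrary positive slopes in time. We prove that it contains every solution of our ansatz with a four-charge centre. Every system of M2- and M5-branes that those authors applied to cosmology or black holes can then be made fully dynamical. The family also has a branch whose transverse space is a three-sphere. This branch contains a dynamical pair of branes violating the intersection rule, and a solution of the five-dimensional vacuum Einstein equations.
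\end{abstract}

\section{Introduction}

Branes whose harmonic function grows linearly in time are among the few exact solutions of supergravity that depend on both time and space~\cite{GLP,BSU}. Maeda, Ohta and Uzawa~\cite{MOU} extended them to general intersecting systems and classified the M-brane configurations. Their four-charge solution describes a black hole in an expanding universe~\cite{MN}. Their analysis leads to three conditions. The branes obey the usual intersection rule, the transverse space is Ricci flat, and only one of the functions
\begin{equation}
h_I=A_I\,t+H_I(z) \label{hI}
\end{equation}
has a nonzero slope $A_I$. They asked whether a wider ansatz would give more general solutions. The last restriction reappeared in later work on other types of intersection~\cite{MiOU}.

Several functions can depend on time if a cosmological constant or a scalar potential is added~\cite{KT,BC,GM}. Such a potential can come from a warped non-compact internal space~\cite{OC}. Many solutions with a potential are organised by fake $\mathcal N=2$ supergravity~\cite{MP,GS,CK}, where the base space may be curved and the potential vanishes for special gaugings. Multi-centre solutions in curved FRW universes have also been obtained from a five-dimensional cosmological constant~\cite{GP}. Without a potential, several functions can depend on a light-cone coordinate~\cite{MOTW}. Closest to our approach is the work of Maeda and Uzawa on dynamical branes at angles~\cite{MU}, where the angles spread the time dependence over several warp factors.

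In this paper we remove the restriction to one slope, keeping the same flat torus and the same branes. We regard the $h_I$ as the diagonal entries of a matrix $\cH$ and let the off-diagonal moduli of the torus evolve. The field equations then require only that $\pd_t\cH$ be constant and of rank at most one. A diagonal matrix of rank one has a single nonzero entry, which is the rule of~\cite{MOU}. But the matrix $\sqrt{A_IA_J}$ also has rank one, and its diagonal entries are arbitrary positive numbers.

Our main result concerns the four-charge system, realised by D3-branes~\cite{KTs}. It includes a converse, and a second branch on which the other two conditions of~\cite{MOU} fail as well. The static limit is known. It lies on the non-BPS branch, and consists of the seed solution of Gimon, Larsen and Sim\'on~\cite{GLS} and its extension to more harmonic functions by Bossard and Nicolai~\cite{BN}. These static solutions are not half-BPS in any $\mathcal N=2$ truncation~\cite{BN}, whereas the constructions of~\cite{MP,GS,CK} are modelled on BPS solutions. To our knowledge the time-dependent family is new.

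In \S\ref{D3} we derive the D3-brane solution and its converse. In \S\ref{Mb} we turn to M-branes. Black holes, closed universes and the vacuum solution are discussed in \S\ref{app}, and \S\ref{concl} contains concluding remarks. The algebraic identities used in \S\ref{D3} are proved in Appendix~\ref{id}.

\section{Solutions of four dynamical D3-branes}\label{D3}

\subsection{Ansatz}

We consider type IIB supergravity with constant scalars and vanishing three-forms. The field equations are
\begin{equation}
R_{MN}=\cT_{MN}\equiv\frac1{96}F_{MPQRS}F_N{}^{PQRS},\qquad F=*F,\qquad dF=0 . \label{IIB}
\end{equation}
Let Z be a connected three-dimensional space with metric $\gamma_{ij}(z)$, and let $t$ range over an interval. We label the six torus coordinates by antisymmetric pairs, $y^{IJ}=-y^{JI}$ with $I,J=1,\dots,4$.

The unknowns are $\gamma_{ij}$, a positive definite symmetric $4\times4$ matrix $\cH(t,z)$, and a function $b(t)$. We take
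\begin{align}
ds^2&=-h^{-1/2}dt^2+h^{1/2}\gamma_{ij}dz^idz^j+h^{-1/2}\,\cG ,\qquad h=\det\cH-b^2>0, \label{metric}\\
\cG&=\tfrac12\,\cH_{IK}\cH_{JL}\,dy^{IJ}dy^{KL}+\tfrac14\,b\,\epsilon_{IJKL}\,dy^{IJ}dy^{KL}. \label{G}
\end{align}
Introduce the matrices of one-forms $Y=(dy^{IJ})$ and $\tilde Y=(\frac12\epsilon_{IJKL}dy^{KL})$. For a symmetric matrix $X$ define the three-forms
\begin{equation}
\omega(X)=\tfrac16\tr(X\,Y\wedge\tilde Y\wedge Y),\qquad
\tilde\omega(X)=\tfrac16\tr(X\,\tilde Y\wedge Y\wedge\tilde Y).
\end{equation}
The five-form is
\begin{equation}
F=F_{\rm m}+*F_{\rm m},\qquad F_{\rm m}=*_{\rm Z}dz^i\wedge\Phi_i,\qquad \Phi_i=\omega(\pd_i\cH). \label{F}
\end{equation}

To see what this describes, put
\begin{equation}
(e^1,e^2,e^3)=(dy^{12},dy^{13},dy^{14}),\qquad (f^1,f^2,f^3)=(dy^{34},dy^{42},dy^{23}).
\end{equation}
For $\cH=\diag(h_1,\dots,h_4)$ the matrix $\cG$ consists of three $2\times2$ blocks, one for each pair $(e^\alpha,f^\alpha)$:
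\begin{equation}
\begin{pmatrix}h_1h_2&b\\ b&h_3h_4\end{pmatrix},\quad
\begin{pmatrix}h_1h_3&b\\ b&h_2h_4\end{pmatrix},\quad
\begin{pmatrix}h_1h_4&b\\ b&h_2h_3\end{pmatrix}. \label{blocks}
\end{equation}
Omitting wedge symbols, we also have
\begin{equation}
\omega(\diag x_I)=x_1\,e^1e^2e^3+x_2\,e^1f^2f^3+x_3\,f^1e^2f^3+x_4\,f^1f^2e^3, \label{omdiag}
\end{equation}
and $\tilde\omega$ follows by exchanging $e$ and $f$. For $b=0$ this is the harmonic superposition of four D3-branes, the $I$-th of which wraps the three directions $y^{JK}$ with $J,K\ne I$. The signs in \eqref{omdiag} give the non-supersymmetric orientation. The metric of the superposition does not depend on these signs.

The ansatz is covariant under $SL(4,\mathbb R)$, acting as $y\to gyg^T$ and $\cH\to g^{-T}\cH g^{-1}$. Any pointwise statement about $\cH$ and one other symmetric matrix can therefore be checked with both matrices diagonal. In particular \eqref{blocks} shows that $\cG$ is positive definite with $\det\cG=h^3$. The torus metric $\cM=h^{-1/2}\cG$ thus has unit determinant.

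\subsection{Field equations}

We need some identities along the line $\cH+\lambda X$ at fixed $b$. Let a prime denote $d/d\lambda$, and set
\begin{equation}
\ell=\ln h,\quad J=\cM^{-1}\cM',\quad \Phi=\omega(X),\quad \cS_{ab}=\langle\iota_a\Phi,\iota_b\Phi\rangle .
\end{equation}
Norms and the Hodge dual $\star$ on the torus refer to $\cM$, and a wedge product of orthonormal one-forms has unit norm. Appendix~\ref{id} shows that $\omega$ is injective and that
\begin{subequations}\label{ids}
\begin{align}
\ell''&=-h^{-1/2}|\Phi|^2, \label{ida}\\
\tfrac14\ell'^2+\tfrac12\tr J^2&=h^{-1/2}|\Phi|^2, \label{idb}\\
\cM J'&=-h^{-1/2}\big(\cS-\tfrac12|\Phi|^2\cM\big), \label{idc}\\
\tr(\cG^{-1}\cG'')&=h''/h, \label{idd}\\
h^{-1/2}\star\Phi&=\zeta',\qquad \zeta\equiv h^{-1}\big[\det\cH\;\tilde\omega(\cH^{-1})+b\,\omega(\cH)\big], \label{ide}\\
\omega(X_1)\wedge\omega(X_2)&=0\qquad\text{for all symmetric }X_1,X_2 . \label{idf}
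\end{align}
\end{subequations}

Let us first consider the five-form. By \eqref{ide}, a suitable orientation gives $*F_{\rm m}=dt\wedge d\zeta$, which is closed. Hence $dF=0$ is equivalent to $dF_{\rm m}=0$, that is, to $\lap\cH=0$ and $\pd_t\pd_i\cH=0$. We conclude that
\begin{equation}
\cH=k(t)+\hat\cH(z),\qquad \lap\hat\cH=0 . \label{sep}
\end{equation}

Next we compute the source. Put $T_{ij}=\langle\Phi_i,\Phi_j\rangle$ and $T=\gamma^{ij}T_{ij}$, and let $\bar\cS_{ab}=\gamma^{ij}\langle\iota_a\Phi_i,\iota_b\Phi_j\rangle$. The cross term between $F_{\rm m}$ and $*F_{\rm m}$ can contribute only to $\cT_{ti}$. There it is proportional to $\epsilon_{ijk}\Phi^j\wedge\Phi^k$, which vanishes by \eqref{idf}. What remains is
\[
\cT_{MN}=\tfrac12\langle\iota_MF_{\rm m},\iota_NF_{\rm m}\rangle-\tfrac14g_{MN}|F_{\rm m}|^2 ,
\]
with ten-dimensional norms. Its nonzero components are
\begin{equation}
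\cT^t{}_t=-\frac{T}{4h},\qquad
\cT_{ij}=\frac{T\gamma_{ij}-2T_{ij}}{4h^{1/2}},\qquad
\cT_{ab}=\frac{2\bar\cS_{ab}-T\cM_{ab}}{4h}. \label{source}
\end{equation}

For the Ricci tensor we use the standard reduction formula. For a metric $g_B(x)+m_{ab}(x)dy^ady^b$, with $v=\sqrt{\det m}$ and $J_\mu=m^{-1}\pd_\mu m$, it reads $R_{\mu a}=0$ and
\begin{equation}
R_{\mu\nu}=R^B_{\mu\nu}-\nabla_\mu\nabla_\nu\ln v-\tfrac14\tr J_\mu J_\nu,\qquad
R^a{}_b=-\frac1{2v}\nabla^\mu(vJ_\mu)^a{}_b . \label{KK}
\end{equation}
Here $m=\cM$ and $v=1$. The four-dimensional part of \eqref{metric} has
\begin{gather}
R^{B\,t}{}_t=\tfrac14h^{-1/2}\lap\ell+\tfrac32\pd_t^2h^{1/2},\qquad
R^B_{ti}=-\tfrac12\pd_t\pd_i\ell-\tfrac18\dot\ell\,\pd_i\ell,\nonumber\\
R^B_{ij}=R_{ij}({\rm Z})+\tfrac14(\ddot h-\lap\ell)\gamma_{ij}-\tfrac18\pd_i\ell\,\pd_j\ell ,
\end{gather}
where a dot denotes $\pd_t$. From $\det\cG=h^3$ we obtain
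\[
\tr J_\mu J_\nu=\tr(\cG^{-1}\pd_\mu\pd_\nu\cG)-3\pd_\mu\pd_\nu\ell-\tfrac32\pd_\mu\ell\,\pd_\nu\ell .
\]
Using this in the $tt$ and $ti$ components, we find
\begin{subequations}\label{ric}
\begin{align}
R^t{}_t&=\tfrac14h^{-1/2}\lap\ell+\tfrac14h^{1/2}\tr(\cG^{-1}\ddot\cG),\\
R_{ti}&=\tfrac14\big[h^{-1}\pd_t\pd_ih-\tr(\cG^{-1}\pd_t\pd_i\cG)\big],\\
R_{ij}&=R_{ij}({\rm Z})+\tfrac14(\ddot h-\lap\ell)\gamma_{ij}-\tfrac18\pd_i\ell\,\pd_j\ell-\tfrac14\tr J_iJ_j,\\
R^a{}_b&=-\tfrac12h^{-1/2}\big[\nabla^iJ_i-\pd_t(hJ_t)\big]^a{}_b ,
\end{align}
\end{subequations}
where $\nabla^i$ now refers to $\gamma_{ij}$.

Since $\cH$ is harmonic, $\lap\ell$ and $\nabla^iJ_i$ are the sums of $\ell''$ and $J'$ over $X=\pd_i\cH$ in an orthonormal frame of Z. Equations \eqref{ida}, \eqref{idc} and the polarised form of \eqref{idb} then show that the terms with spatial derivatives of $\cH$ in $R^t{}_t$, $R_{ij}$ and $R^a{}_b$ reproduce \eqref{source}. The polarised form of \eqref{idd}, applied to $\dot\cH$ and $\pd_i\cH$, gives $R_{ti}=0$. The Einstein equations therefore reduce to
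\begin{equation}
\pd_t(hJ_t)=0,\qquad \tr(\cG^{-1}\ddot\cG)=0,\qquad R_{ij}({\rm Z})=-\tfrac14\ddot h\,\gamma_{ij}. \label{red}
\end{equation}

It is useful to rewrite the first two. Write \eqref{G} as $\cG=P+b\eta$, where $\eta$ exchanges $e^\alpha$ and $f^\alpha$, and put $K=\eta P$. The blocks \eqref{blocks} show that $\tr K=0$ and $K^2=\det\cH$. Thus $\cG^{-1}=h^{-1}(K-b)\eta$, and
\[
hJ_t=(K-b)(\dot K+\dot b)-\tfrac12\dot h=\tfrac12[K,\dot K]+\dot bK-b\dot K .
\]
The first two equations of \eqref{red} become
\begin{equation}
\tfrac12[K,\ddot K]+\ddot b\,K-b\,\ddot K=0,\qquad \tr(K\ddot K)=6\,b\,\ddot b . \label{time}
\end{equation}

\subsection{General solution}

The entries of $K$ are $2\times2$ minors of $\cH$. If $\dot k$ is a constant matrix of rank at most one, then these minors and $\det\cH$ are all linear in $t$. If $b$ is also linear, with slope $\beta$, then \eqref{time} holds and $\ddot h=-2\beta^2$. We have thus found the solutions
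\begin{equation}
\boxed{\;\cH=\hat\cH(z)\pm t\,aa^T,\quad \lap\hat\cH=0,\quad b=\beta t+b_0,\quad R_{ij}({\rm Z})=\tfrac12\beta^2\gamma_{ij}\;} \label{sol}
\end{equation}
with constants $a\in\mathbb R^4$, $\beta$ and $b_0$.

Let us show that there are no others if the solution has a \emph{four-charge centre}. By this we mean a puncture of Z at which $r\cH$ tends to a positive definite matrix $\Gamma$, where $r$ is the distance from the puncture. This is the behaviour at an extremal black hole of nonzero area.

Write $K=K(\cH,\cH)$, with $K(\cdot,\cdot)$ symmetric and bilinear. By \eqref{sep},
\[
\ddot K=2K(\cH,\ddot k)+2K(\dot k,\dot k).
\]
Multiply \eqref{time} by $r^3$ and let $r\to0$ at fixed $t$. This gives
\begin{equation}
[K(\Gamma,\Gamma),K(\Gamma,\ddot k)]=0,\qquad \tr K(\Gamma,\Gamma)K(\Gamma,\ddot k)=0 .
\end{equation}
Choose a basis with $\Gamma\propto\bm1$ and $\ddot k=\diag(x_I)$. The commutator vanishes only if
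\[
x_1+x_2=x_3+x_4,\qquad x_1+x_3=x_2+x_4,\qquad x_1+x_4=x_2+x_3,
\]
and the trace vanishes only if $\sum x_I=0$. Hence $\ddot k=0$.

Now put $A=\dot k$, multiply \eqref{time} by $r^2$, and let $r\to0$ again:
\begin{equation}
[K(\Gamma,\Gamma),K(A,A)]+\ddot b\,K(\Gamma,\Gamma)=0,\qquad \tr K(\Gamma,\Gamma)K(A,A)=0 .
\end{equation}
Choose a basis with $\Gamma\propto\bm1$ and $A=\diag(x_I)$. In each block the commutator is diagonal while $K(\Gamma,\Gamma)$ is off-diagonal, so the two terms vanish separately. We obtain $\ddot b=0$ and
\begin{equation}
x_1x_2=x_3x_4,\quad x_1x_3=x_2x_4,\quad x_1x_4=x_2x_3,\quad x_1x_2+x_1x_3+x_1x_4=0 .
\end{equation}
The three numbers in the last sum have the same square, $x_1x_2x_3x_4$. Three real numbers of equal modulus add up to zero only if they all vanish. Thus $x_Ix_J=0$ for $I\ne J$, and $A$ has rank at most one. The last equation of \eqref{red} then fixes the curvature of Z.

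We summarise the result as follows.
\begin{quote}\emph{The fields \eqref{metric}--\eqref{F} with the data \eqref{sol} solve type IIB supergravity wherever $\cH>0$ and $h>0$. Conversely, every solution of the form \eqref{metric}--\eqref{F} with a four-charge centre is given by \eqref{sol}.}\end{quote}

If $\cH$ is required to be diagonal and $b=0$, only one component of $a$ can be nonzero, and we recover~\cite{MOU}. Let us instead choose any four harmonic functions $H_I$ on flat space and any four slopes $A_I\ge0$, and put
\begin{equation}
\cH_{IJ}=H_I(z)\,\delta_{IJ}+t\sqrt{A_IA_J},\qquad b=0 . \label{all}
\end{equation}
The diagonal entries are the functions \eqref{hI}, and
\begin{equation}
h=H_1H_2H_3H_4\Big(1+t\sum_I\frac{A_I}{H_I}\Big). \label{hall}
\end{equation}
The off-diagonal entries are constant on Z, so $F_{\rm m}$ carries the charges of the four original branes and no others. The diagonal metric components agree with the harmonic superposition of the $h_I$ up to terms of order $t^2$. In this sense all four branes are dynamical. The products $A_IA_J$, which obstruct the diagonal ansatz, are cancelled by the shear of the torus. The converse shows that slopes of opposite signs are not possible in our ansatz when there is a four-charge centre.

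The solution \eqref{all} is not a diagonal solution in another duality frame. In a diagonal solution the scalar currents $J_\mu$ commute with each other. This property is preserved by four-dimensional dualities and by changes of the coordinates $t,z^i$. For $b=0$, $J_\mu$ is the traceless part of $\cH^{-1}\pd_\mu\cH$ in a faithful representation of $\mathfrak{sl}(4)$. At $t=0$ we have
\begin{equation}
[\cH^{-1}\dot\cH,\cH^{-1}\pd_i\cH]_{IJ}=\frac{\sqrt{A_IA_J}}{H_I}\,\pd_i\ln\frac{H_J}{H_I},
\end{equation}
which is nonzero once two dynamical branes have harmonic functions that are not proportional.

\section{Dynamical intersecting M-branes}\label{Mb}

\subsection{M2-branes}

The same mechanism works for $n\le4$ M2-branes with $\dim{\rm Z}=10-2n$. The static solutions are those of branes at angles~\cite{angles}. We claim no novelty for the existence of the time-dependent ones with $n\le3$, since they are of the kind found in~\cite{MU} or in fake supergravity with vanishing potential~\cite{GS}. We derive them here, with a converse, because they are needed in \S\ref{other}.

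Let $w^I$ be complex coordinates on $T^{2n}$, let $\cH(t,z)$ be a positive Hermitian $n\times n$ matrix, and put $h=\det\cH$. We take
\begin{equation}
ds^2=-h^{-2/3}dt^2+h^{1/3}\big(dw^\dagger\cH^{-1}dw+\gamma_{ij}dz^idz^j\big),\qquad F_{(4)}=dt\wedge d\varpi, \label{M2}
\end{equation}
where $\varpi$ is the K\"ahler form of $dw^\dagger\cH^{-1}dw$. The four-form is closed and $F_{(4)}\wedge F_{(4)}=0$.

The matrix $\cH$ and any one of its derivatives can be diagonalised together by $SL(n,\mathbb C)$. This shows that $*F_{(4)}=\pm *_{\rm Z}dz^i\wedge\Omega(\pd_i\cH)$, where $\Omega$ is the constant linear injection with
\[
\Omega(\diag x_I)=\sum_Ix_I\bigwedge_{J\ne I}\tfrac i2\,dw^J\wedge d\bar w^J .
\]
The gauge field equation is therefore equivalent to \eqref{sep}.

Put $\cJ_\mu=\pd_\mu\cH\,\cH^{-1}$, $T_{ij}=\tr\cJ_i\cJ_j$ and $\ell=\ln h$. Formula \eqref{KK} gives
\begin{subequations}
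\begin{align}
R^t{}_t&=h^{-1/3}\big[\tfrac13\lap\ell+\tfrac16\ddot h+\tfrac12h\tr(\ddot\cH\cH^{-1})\big],\\
R_{ti}&=-\tfrac12\tr(\pd_t\pd_i\cH\,\cH^{-1}),\\
R_{ij}&=R_{ij}({\rm Z})+\tfrac16(\ddot h-\lap\ell)\gamma_{ij}-\tfrac12T_{ij},\\
R^w{}_w&=\tfrac12h^{-1/3}\big[\nabla^i\cJ_i-\tfrac13\lap\ell-\pd_t(h\cJ_t)+\tfrac13\ddot h\big],
\end{align}
\end{subequations}
where the last line is the complex $n\times n$ block on the torus. The corresponding components of the source $\frac12\langle\iota_MF_{(4)},\iota_NF_{(4)}\rangle-\frac16g_{MN}|F_{(4)}|^2$ are
\begin{equation}
-\tfrac13h^{-1/3}T,\qquad 0,\qquad \tfrac16T\gamma_{ij}-\tfrac12T_{ij},\qquad h^{-1/3}\big(\tfrac16T-\tfrac12\cJ^i\cJ_i\big).
\end{equation}
Equation \eqref{sep} implies $R_{ti}=0$, $\nabla^i\cJ_i=-\cJ^i\cJ_i$ and $\lap\ell=-T$. We are left with
\begin{subequations}\label{M2red}
\begin{gather}
\ddot h/h+3\tr(\ddot k\,\cH^{-1})=0,\qquad R_{ij}({\rm Z})=-\tfrac16\ddot h\,\gamma_{ij}, \label{M2a}\\
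\ddot k\,\cH^{-1}+(\tr\cJ_t)\cJ_t-\cJ_t^2=\tfrac13\,\ddot h/h, \label{M2b}
\end{gather}
\end{subequations}
where $\ddot h/h=\tr(\ddot k\cH^{-1})+(\tr\cJ_t)^2-\tr\cJ_t^2$. These equations are solved by
\begin{equation}
\cH=\hat\cH(z)\pm t\,aa^\dagger,\qquad \lap\hat\cH=0,\qquad R_{ij}({\rm Z})=0,\qquad a\in\mathbb C^n . \label{M2sol}
\end{equation}

Conversely, suppose that $\varepsilon\cH\to\Gamma>0$ along a sequence of points with $\varepsilon\to0$. Then $\cJ_t=O(\varepsilon)$. At order $\varepsilon$, the first equation of \eqref{M2a} gives $\tr(\ddot k\,\Gamma^{-1})=0$, and \eqref{M2b} then gives $\ddot k=0$. The equations now say that $\ddot h=0$, that Z is Ricci flat, and that $\cJ_t^2=(\tr\cJ_t)\cJ_t$. The matrix $\cJ_t$ is diagonalisable, and each of its nonzero eigenvalues equals its trace. There is thus at most one nonzero eigenvalue, and the solution is \eqref{M2sol}.

The choice \eqref{all} again makes every brane dynamical. For two branes, for example,
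\begin{align}
ds^2={}&h^{-2/3}\Big[-dt^2+h_2|dw^1|^2+h_1|dw^2|^2-2t\sqrt{A_1A_2}\,{\rm Re}(dw^1d\bar w^2)\Big]\nonumber\\
&+h^{1/3}\gamma_{ij}dz^idz^j,\qquad h=h_1h_2-A_1A_2t^2 .
\end{align}

\subsection{Other systems}\label{other}

Our fields do not depend on the torus coordinates. T-duality along these coordinates, and reduction or lifting between ten and eleven dimensions, therefore map them to new solutions~\cite{BHO}. The off-diagonal moduli then appear in the metric or in the form potentials. A brane can be removed from \eqref{all} by setting $H_I=1$ and $A_I=0$.

Table~\ref{tab} lists the systems obtained in this way. It includes every system of M2- and M5-branes that is applied to cosmology or black holes in~\cite{MOU}. \emph{In each of them all the branes can be dynamical, with arbitrary harmonic functions and arbitrary slopes $A_I\ge0$.} The four-charge system is obtained in its non-supersymmetric orientation.

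\begin{table}[ht]
\caption{Fully dynamical M-brane systems. T denotes T-duality, and the result is always lifted to eleven dimensions.}\label{tab}
\begin{center}{\small
\begin{tabular}{|l|c|p{8.2cm}|}
\hline
branes&dim(Z)&origin\\ \hline\hline
M2-M2&6&\eqref{M2} with $n=2$\\ \hline
M2-M2-M2&4&\eqref{M2} with $n=3$\\ \hline
M2-M2-M2-M2&2&\eqref{M2} with $n=4$\\ \hline
M2-M5&4&$n=2$ with two transverse circles; reduce on one, then T along the other and along one direction of an M2\\ \hline
M5-M5-M5&1&$n=3$ with three transverse circles; reduce on one, then T along the other two\\ \hline
M2-M2-M5-M5&3&\eqref{metric}, T along $y^{34}$\\ \hline
M2-M2-M5, M2-M5-M5&3&the same with one brane removed\\ \hline
M5-M5&3&the same with branes 1 and 2 removed\\ \hline
M5-M5-M5&3&\eqref{metric} with brane 1 removed, T along $y^{23},y^{24},y^{34}$\\ \hline
\end{tabular}}
\end{center}
\end{table}

If brane 1 is kept in the last row, it becomes a wave along the common string of the M5-branes. T-duality along $y^{12},y^{13},y^{14}$ gives instead three M2-branes and a Kaluza--Klein monopole. All four constituents are dynamical in both cases.

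\section{Applications to cosmology and black holes}\label{app}

\subsection{Black holes in a flat universe}

Since the torus in \eqref{metric} has constant volume, the four-dimensional Einstein frame metric is
\begin{equation}
d\bar s_4^2=-h^{-1/2}dt^2+h^{1/2}\gamma_{ij}dz^idz^j .
\end{equation}
Take \eqref{all} with
\begin{equation}
H_I=1+\sum_k\frac{Q_{I,k}}{|\bm z-\bm z_k|},\qquad Q_{I,k}>0 .
\end{equation}
For $t\ge0$ the matrix $\cH$ is positive definite, so the solution is smooth away from the centres.

Far from the centres $h\to1+t\sum_IA_I$. In terms of the cosmic time $\tau$ the scale factor is $h^{1/4}\propto\tau^{1/3}$. The universe thus expands as if filled with stiff matter, however many branes are dynamical. For three M2-branes the same calculation gives $\tau^{1/4}$ in five dimensions.

Near a centre, let $r\to0$ with $tr$ fixed. From \eqref{hall},
\begin{equation}
h\simeq\frac{Q_1Q_2Q_3Q_4}{r^4}\Big(1+tr\sum_I\frac{A_I}{Q_I}\Big). \label{nh}
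\end{equation}
This is the near-horizon geometry analysed in~\cite{MN}. The ratio $A/Q$ of the single dynamical brane is replaced by the sum over all four.

\subsection{Closed universes}

For $\beta\ne0$ the space Z has constant positive curvature, and $\beta=2$ corresponds to the unit three-sphere. With $\cH=\bm1$ and $b=2t=\sin2\chi$ we find the closed FRW universe with stiff matter,
\begin{equation}
d\bar s_4^2=\cos2\chi\,(-d\chi^2+d\Omega_3^2).
\end{equation}
The general solution \eqref{sol} inserts four-charge centres into this universe. The term $b^2$ is negligible in the limit \eqref{nh}, so their near-horizon geometry is unchanged.

This branch has a global defect. A nonconstant harmonic function on $S^3$ cannot have only positive poles. The condition $\cH>0$ therefore holds only on part of the sphere, and the universe ends where $h$ vanishes.

A simple case is $\cH=H\bm1$ and $b=2t$, with $H$ harmonic on $S^3$. Define
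\begin{equation}
u^\alpha=\frac{e^\alpha+f^\alpha}{\sqrt2},\qquad v^\alpha=\frac{e^\alpha-f^\alpha}{\sqrt2},\qquad h_\pm=H^2\pm2t . \label{uv}
\end{equation}
With $U=u^1u^2u^3$ and $V=v^1v^2v^3$, the solution becomes
\begin{align}
ds^2&=-\frac{dt^2}{\sqrt{h_+h_-}}+\sqrt{h_+h_-}\,d\Omega_3^2+\sqrt{\frac{h_+}{h_-}}\sum_\alpha(u^\alpha)^2+\sqrt{\frac{h_-}{h_+}}\sum_\alpha(v^\alpha)^2,\\
\frac F{\sqrt2}&=*_{\rm Z}dH\wedge(U+V)+dt\wedge d\Big(\frac H{h_-}U-\frac H{h_+}V\Big).
\end{align}
The metric has the product form of~\cite{MOU}, for two D3-branes wrapped on complementary three-tori. These branes meet at a point, while the intersection rule requires a common line. Both functions depend on time, and Z is not Ricci flat. There is no conflict with~\cite{MOU}, because the flux is not of the form $d(h_I^{-1})$ assumed there. One T-duality and a lift give an M2-brane and an M5-brane meeting at a point.

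T-duality along the three directions $u^\alpha$ gives a D0--D6 system. Its lift is the product of a flat six-torus with
\begin{equation}
ds_5^2=-\frac{dt^2}{h_-}+\frac{h_-}{h_+}\Big(d\psi+\sqrt2\,\mathcal A-\frac{\sqrt2H}{h_-}dt\Big)^2+h_+\,d\Omega_3^2,\qquad d\mathcal A=*_{\rm Z}dH . \label{vac}
\end{equation}
Hence \eqref{vac} is Ricci flat for every harmonic function $H$ on the three-sphere. It is a time-dependent counterpart of the static Kaluza--Klein multi-black holes of~\cite{MIKT}. As a check, let $H$ be constant and put $\varrho^2=h_+$. Then \eqref{vac} is the interior of the five-dimensional Schwarzschild solution, with horizon at $\varrho^2=2H^2$.

\section{Concluding remarks}\label{concl}

We have shown that the restriction to one time-dependent brane comes from keeping the torus rectangular. When the harmonic functions are allowed to form a matrix, the condition is that its time derivative have rank at most one. This condition is sufficient, and within our ansatz it is necessary whenever there is a centre carrying all the charges. It allows every brane to be dynamical in all the M2 and M5 systems used for cosmology and black holes in~\cite{MOU}. For four charges there is a further time-dependent modulus, which requires a closed transverse space and gives the vacuum metric \eqref{vac}.

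Several limitations remain. The asymptotic expansion is still that of stiff matter, and our converse shows that this cannot be changed within the ansatz when Z is flat. We have identified the near-horizon geometry, but have not studied the global structure of the horizons. We have not treated systems of five or more branes, nor the supersymmetric orientation of the four-charge system. For the latter, the general solution of~\cite{MP} with vanishing potential is the natural starting point. It would also be interesting to add rotation by letting $b$ depend on $z$.

\appendix
\section{Proof of the algebraic identities}\label{id}

By $SL(4,\mathbb R)$ covariance we may take $\cH=\rho\bm1$ and $X=\rho\diag(x_I)$. Along the line, $\cH$ is then diagonal with $h_I=\rho(1+\lambda x_I)$. Define
\begin{align*}
\xi_0&=x_1+x_2+x_3+x_4,&\xi_1&=x_1+x_2-x_3-x_4,\\
\xi_2&=x_1-x_2+x_3-x_4,&\xi_3&=x_1-x_2-x_3+x_4,
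\end{align*}
and $\Xi=\xi_1^2+\xi_2^2+\xi_3^2$, so that $4\sum x_I^2=\xi_0^2+\Xi$.

Put $\tanh s=b/\sqrt{\det\cH}$, $c=\cosh s$ and $\sigma=\sinh s$. The blocks of $\cM$ in the basis $(e^\alpha,f^\alpha)$ are
\begin{equation}
\cM_\alpha=\begin{pmatrix}c\,e^{w_\alpha}&\sigma\\ \sigma&c\,e^{-w_\alpha}\end{pmatrix},\qquad e^{2w_1}=\frac{h_1h_2}{h_3h_4},
\end{equation}
with $w_2$ and $w_3$ read off similarly from \eqref{blocks}. At $\lambda=0$ we have $w_\alpha=0$, $h^{-1/2}=c/\rho^2$, and
\begin{align}
\ell'&=c^2\xi_0,&\ell''&=\tfrac14c^2(3\xi_0^2-\Xi)-c^4\xi_0^2,\nonumber\\
s'&=-\tfrac12c\sigma\xi_0,&s''&=\tfrac18c\sigma\big[(2\cosh2s+1)\xi_0^2+\Xi\big],\label{der}\\
w_\alpha'&=\tfrac12\xi_\alpha,&w_1''&=-\tfrac14(\xi_0\xi_1+\xi_2\xi_3).\nonumber
\end{align}

In the basis \eqref{uv}, $\cM_\alpha=\diag(e^s,e^{-s})$ at $\lambda=0$. Let
\[
U_0=u^1u^2u^3,\quad U_1=u^1v^2v^3,\quad U_2=v^1u^2v^3,\quad U_3=v^1v^2u^3 .
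\]
Let $V_m$ be obtained from $U_m$ by exchanging $u$ and $v$, and put $\Omega_m^\pm=(U_m\pm V_m)/2\sqrt2$. Then \eqref{omdiag} gives
\begin{equation}
\omega(\diag x_I)=\sum_{m=0}^3\xi_m\Omega_m^+,\qquad \tilde\omega(\diag x_I)=\sum_{m=0}^3\xi_m\Omega_m^- . \label{om}
\end{equation}
This shows that $\omega$ is injective. Moreover $\Omega_m^+\wedge\Omega_{m'}^+=0$ for all $m$ and $m'$. This proves \eqref{idf} when $X_1$ is positive definite, since the two matrices can then be diagonalised together. The general case follows by linearity.

From \eqref{om},
\begin{equation}
h^{-1/2}|\Phi|^2=\tfrac14c\,\big(\xi_0^2\cosh3s+c\,\Xi\big).
\end{equation}
Since $\cosh3s=4c^3-3c$, this equals $-\ell''$, which is \eqref{ida}. Also
\[
\tr J^2=2\sum_\alpha(s'^2+c^2w_\alpha'^2)=\tfrac32c^2\sigma^2\xi_0^2+\tfrac12c^2\,\Xi ,
\]
and \eqref{idb} follows.

For \eqref{idc}, both sides are block diagonal, and by symmetry it is enough to treat the first block. There $J^2=s'^2+c^2w_1'^2$, so that in the basis $(u^1,v^1)$
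\begin{equation}
\cM J'=\cM''-\cM J^2=\begin{pmatrix}e^s\Sigma&\Theta\\ \Theta&-e^{-s}\Sigma\end{pmatrix},
\end{equation}
where by \eqref{der}
\begin{align*}
\Sigma&=s''-c\sigma w_1'^2=\tfrac18c\,\big[\xi_0^2\sinh3s+\sigma(\xi_2^2+\xi_3^2-\xi_1^2)\big],\\
\Theta&=c\,w_1''+2\sigma s'w_1'=-\tfrac14c\,\big[\xi_0\xi_1\cosh2s+\xi_2\xi_3\big].
\end{align*}
On the other hand, \eqref{om} gives
\[
\cS_{uu}=\tfrac18\rho^2\big(\xi_0^2e^{-2s}+\xi_1^2e^{2s}+\xi_2^2+\xi_3^2\big),\qquad
\cS_{uv}=\tfrac14\rho^2\big(\xi_0\xi_1\cosh2s+\xi_2\xi_3\big),
\]
and $\cS_{vv}$ follows from $\cS_{uu}$ by $s\to-s$. Therefore
\[
h^{-1/2}\big(e^{-s}\cS_{uu}-\tfrac12|\Phi|^2\big)=-\Sigma,\qquad
h^{-1/2}\big(e^{s}\cS_{vv}-\tfrac12|\Phi|^2\big)=\Sigma,\qquad
h^{-1/2}\cS_{uv}=-\Theta .
\]
This is \eqref{idc}.

The blocks \eqref{blocks} give $h\tr(\cG^{-1}\cG'')=2\rho^4\sum_{I<J}x_Ix_J=h''$, which is \eqref{idd}.

Finally, in each plane the Hodge dual maps $u\to e^{-s}v$ and $v\to-e^su$. For a suitable orientation of the torus we thus have
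\begin{equation}
\star\Omega_0^+=-\cosh3s\;\Omega_0^--\sinh3s\;\Omega_0^+,\qquad \star\Omega_\alpha^+=-c\,\Omega_\alpha^-+\sigma\,\Omega_\alpha^+ . \label{star}
\end{equation}
Write $\zeta=c^2\tilde\omega(\cH^{-1})+(b/h)\,\omega(\cH)$. At $\lambda=0$ we have $b/h=c\sigma/\rho^2$, $(c^2)'=-c^2\sigma^2\xi_0$ and $(b/h)'=-c^2\xi_0\,b/h$. Hence
\[
\zeta'=\frac c\rho\Big[-\xi_0\big\{c(4\sigma^2+1)\Omega_0^-+\sigma(4c^2-1)\Omega_0^+\big\}+\sum_{\alpha=1}^3\xi_\alpha\big(-c\,\Omega_\alpha^-+\sigma\,\Omega_\alpha^+\big)\Big].
\]
Since $c(4\sigma^2+1)=\cosh3s$ and $\sigma(4c^2-1)=\sinh3s$, comparison with \eqref{star} gives \eqref{ide}.

\begin{thebibliography}{99}
\bibitem{GLP} G.~W.~Gibbons, H.~L\"u and C.~N.~Pope, \emph{Brane worlds in collision}, hep-th/0501117.
\bibitem{BSU} P.~Bin\'etruy, M.~Sasaki and K.~Uzawa, \emph{Dynamical D4-D8 and D3-D7 branes in supergravity}, arXiv:0712.3615.
\bibitem{MOU} K.~Maeda, N.~Ohta and K.~Uzawa, \emph{Dynamics of intersecting brane systems -- Classification and their applications}, arXiv:0903.5483.
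\bibitem{MN} K.~Maeda and M.~Nozawa, \emph{Black hole in the expanding universe from intersecting branes}, arXiv:0912.2811.
\bibitem{MiOU} M.~Minamitsuji, N.~Ohta and K.~Uzawa, \emph{Cosmological intersecting brane solutions}, arXiv:1007.1762.
\bibitem{KT} D.~Kastor and J.~Traschen, \emph{Cosmological multi-black hole solutions}, hep-th/9212035.
\bibitem{BC} K.~Behrndt and M.~Cveti\v c, \emph{Time-dependent backgrounds from supergravity with gauged non-compact R-symmetry}, hep-th/0303266.
\bibitem{GM} G.~W.~Gibbons and K.~Maeda, \emph{Black holes in an expanding universe}, arXiv:0912.2809.
\bibitem{OC} E.~\'O~Colg\'ain, M.~M.~Sheikh-Jabbari, J.~F.~V\'azquez-Poritz, H.~Yavartanoo and Z.~Zhang, \emph{Warped Ricci-flat reductions}, arXiv:1406.6354.
\bibitem{MP} P.~Meessen and A.~Palomo-Lozano, \emph{Cosmological solutions from fake $N=2$ EYM supergravity}, arXiv:0902.4814.
\bibitem{GS} J.~B.~Gutowski and W.~A.~Sabra, \emph{HKT geometry and fake five dimensional supergravity}, arXiv:1009.4453.
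\bibitem{CK} S.~Chimento and D.~Klemm, \emph{Black holes in an expanding universe from fake supergravity}, arXiv:1212.5494; \emph{Rotating black holes in an expanding universe from fake supergravity}, arXiv:1405.5343.
\bibitem{GP} G.~W.~Gibbons and C.~N.~Pope, \emph{Time-dependent multi-centre solutions from new metrics with holonomy Sim$(n-2)$}, arXiv:0709.2440.
\bibitem{MOTW} K.~Maeda, N.~Ohta, M.~Tanabe and R.~Wakebe, \emph{Supersymmetric intersecting branes in time-dependent backgrounds}, arXiv:0903.3298.
\bibitem{MU} K.~Maeda and K.~Uzawa, \emph{Dynamical brane with angles: Collision of the universes}, Phys.\ Rev.\ D \textbf{85} (2012) 086004.
\bibitem{KTs} I.~R.~Klebanov and A.~A.~Tseytlin, \emph{Intersecting M-branes as four-dimensional black holes}, hep-th/9604166.
\bibitem{GLS} E.~G.~Gimon, F.~Larsen and J.~Sim\'on, \emph{Black holes in supergravity: the non-BPS branch}, arXiv:0710.4967; \emph{Constituent model of extremal non-BPS black holes}, arXiv:0903.0719.
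\bibitem{BN} G.~Bossard and H.~Nicolai, \emph{Multi-black holes from nilpotent Lie algebra orbits}, arXiv:0906.1987.
\bibitem{angles} J.~C.~Breckenridge, G.~Michaud and R.~C.~Myers, \emph{New angles on D-branes}, hep-th/9703041; V.~Balasubramanian, F.~Larsen and R.~G.~Leigh, \emph{Branes at angles and black holes}, hep-th/9704143.
\bibitem{BHO} E.~Bergshoeff, C.~M.~Hull and T.~Ort\'\i n, \emph{Duality in the type-II superstring effective action}, hep-th/9504081.
\bibitem{MIKT} K.~Matsuno, H.~Ishihara, M.~Kimura and T.~Tatsuoka, \emph{Kaluza-Klein vacuum multi-black holes in five dimensions}, arXiv:1206.4818.
\end{thebibliography}

\end{document}
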